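\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{cormain}[thmmain]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\title[Determinantal equations of multisecant loci]{A linear recursion for the determinantal equations of multisecant loci}
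\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\PP^r$ be a scheme defined by $d$-forms satisfying $\N_{d,2}$ or $\K_d$, and let $S_{k,d}(X)$ be the union of the $k$-planes in which $X$ contains a hypersurface of degree $\ge d$. Han and Kwak proved that $S_{k,d}(X)\cup X$ is the zero set of the $(r+1-k)$-minors of a matrix built from the linear syzygies. Their proof rests on Vermeire's analysis of the fibers of a morphism on the blow-up of $\PP^r$ along $X$. We prove the theorem by restricting the syzygies to a line and comparing coefficients. The argument needs only a rank condition at the point under consideration. We also give a short self-contained proof of their bound on the dimension of such loci, and remove one of the two terms in that bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^r$ be a closed subscheme over $\CC$ and let $d\ge2$. A line is \emph{$d$-secant} to $X$ if it lies in $X$ or meets $X$ in a scheme of length at least $d$, and $S_d(X)$ stands for the union of these lines. For a smooth variety $X$ of dimension $n$, Ran \cite{Ran} proved in 1991 that $\dim S_{n+2}(X)\le n+1$. In 2010, Beheshti and Eisenbud \cite{BE} obtained the $d$-secant lemma
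\[
\dim S_d(X)\le n+1+\frac{n}{d-1}.
\]
Further proofs are due to Gruson and Peskine \cite{GP} and to Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery \cite{BDELU}.

In 2026, Han and Kwak \cite{HK} found equations for $S_d(X)\cup X$ under a hypothesis on syzygies. They treat, more generally, the union $S_{k,d}(X)$ of the $k$-planes $L$ for which the scheme $L\cap X$ contains a hypersurface of $L$ of degree $\ge d$. Thus $S_{1,d}(X)=S_d(X)$. The purpose of this paper is to give a simpler proof of their main theorem, which reads as follows. The properties $\N_{d,2}$ and $\K_d$ are recalled in Definition~\ref{def:NK}, and $I_t(M)$ is the ideal generated by the $t\times t$ minors of $M$.

\begin{thmintro}[Han--Kwak]\label{thm:A}
Let $X\subseteq\PP^r$ be the closed subscheme defined by $d$-forms $F_0,\dots,F_s$ that satisfy $\N_{d,2}$ or $\K_d$. Choose generators $(L_{i0},\dots,L_{is})$, $1\le i\le m$, of their linear syzygies, say $L_{ij}=\sum_{l=0}^r a^l_{ij}x_l$, and put
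\[
M=\Big(\sum_{j=0}^s a^l_{ij}F_j\Big)_{1\le i\le m,\ 0\le l\le r}.
\]
Then for $1\le k\le r$, the zero set of $I_{r+1-k}(M)$ is $S_{k,d}(X)\cup X$. Moreover, $S_{1,d}(X)=\PP^r$ if and only if $I_r(M)=0$.
\end{thmintro}

The proof in \cite[\S3]{HK} resolves the rational map $[F_0,\dots,F_s]$ by blowing up $X$, and takes the equations of its fibers from the proof of a result of Vermeire \cite[Proposition 2.8]{Ver}. That proof identifies the blow-up, away from the exceptional divisor, with two auxiliary subschemes of $\PP^r\times\PP^s$. When $X$ contains lines, the fibers lying in the exceptional divisor form an additional case.

We replace all of this by one recursion. Write $F$ for the column of the $F_j$ and $A$ for the matrix $(L_{ij})$. On a line $p+tv$, the identity $AF=0$ says that the coefficients of $F(p+tv)=\sum c_it^i$ satisfy
\[
A(p)c_{i+1}=-A(v)c_i.
\]
For $p\notin X$ the kernel of $A(p)$ is $\CC c_0$, so the $c_i$ are all multiples of $c_0$ exactly when $A(v)c_0=0$. The first condition means that the line is $d$-secant, and the second reads $M(p)v=0$. No rational map, blow-up, or theorem on fibers is involved.

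The idea of reading linear syzygies as linear equations for fibers is not ours. It appears in the work of Hulek, Katz, and Schreyer \cite{HKS} and in \cite{Ver}, which is the closest earlier argument. It also underlies the row ideals of Eisenbud and Ulrich \cite{EU} and the Jacobian dual matrix (see \cite{RS,DHS}), from which $M$ arises by substituting $F$. For varieties satisfying $\N_{d,2}$, Ahn, K.~Han, and Kwak \cite[Theorem 3.3]{AHK} showed by partial elimination ideals that the $d$-secant lines through an outer point sweep out a linear space. The recursion is the usual one for polynomial kernel vectors in Kronecker's theory of matrix pencils \cite[Chapter XII]{Gan}. Our contribution is the observation that it suffices for Theorem~\ref{thm:A}.

The other theorem of \cite{HK} extends the $d$-secant lemma to $k$-planes. Let $S^*_{k,d}(X)$ be defined like $S_{k,d}(X)$, but using only the planes $L$ with $\dim(L\cap X_\sing)\le k-2$. We prove that theorem in a sharper form.

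\begin{thmintro}\label{thm:B}
If $X\subseteq\PP^r$ is a projective variety of dimension $n$, then for $1\le k\le n+1$ and $d\ge2$ we have
\[
\dim S^*_{k,d}(X)\le n+1+\frac{n+1-k}{d-1}.
\]
\end{thmintro}

The bound in \cite[\S4]{HK} is the maximum of this number and $n+k$. Like that paper, we follow the idea of \cite[Appendix]{BDELU}, which is to compare the degree of a focal hypersurface in $L$ with its multiplicity along $L\cap X$. We make the comparison directly on one minor of a Jacobian matrix. This avoids resolution of singularities, the reduction to a congruence, the quoted results on focal loci and ramification, and the general projections that produce the term $n+k$.

Finally, since our proof of Theorem~\ref{thm:A} uses the hypothesis only at the point $p$, it gives the following. Here $J=(\partial F_j/\partial x_l)$ is the Jacobian matrix.

\begin{corintro}\label{cor:C}
Let $X\subseteq\PP^r$ be defined by arbitrary $d$-forms $F_0,\dots,F_s$, and let $1\le k\le r$. If $p\notin X$ and $\rank A(p)=s$, then
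\[
p\in S_{k,d}(X)\iff\rank M(p)\le r-k\iff\rank J(p)\le r+1-k.
\]
If at least one such point $p$ exists, then the conditions $S_{k,d}(X)=\PP^r$, $I_{r+1-k}(M)=0$, and $I_{r+2-k}(J)=0$ are equivalent.
\end{corintro}

Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:eq}, and Theorem~\ref{thm:B} is proved independently in Section~\ref{sec:dim}. Section~\ref{sec:app} contains Corollary~\ref{cor:C} and an example.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$, and varieties are reduced and irreducible. We keep the following conventions.
\begin{itemize}
\item $S=\CC[x_0,\dots,x_r]$ and $V=\CC^{r+1}$. A point of $\PP^r$ and a vector of $V$ representing it are given the same name.
\item $\PP(W)\subseteq\PP^r$ is the linear space determined by a subspace $W\subseteq V$.
\item The dimension of a subset of $\PP^r$ is that of its closure, and $\dim\varnothing=-1$.
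\end{itemize}

\begin{definition}[\cite{HK}]
Let $\Sigma_{k,d}(X)\subseteq\GG(k,r)$ be the set of $k$-planes $L$ such that some hypersurface of $L$ of degree $\ge d$ is a subscheme of $L\cap X$. This includes the planes lying in $X$. Let $\Sigma^*_{k,d}(X)$ be the subset where $\dim(L\cap X_\sing)\le k-2$. The unions of the planes in these two sets are $S_{k,d}(X)$ and $S^*_{k,d}(X)$.
\end{definition}

\begin{definition}[\cite{EGHP,Ver}]\label{def:NK}
A homogeneous ideal $I\subseteq S$, or a set of forms generating it, satisfies $\N_{d,2}$ if $\Tor_i(S/I,\CC)_{i+j}=0$ for $i\le2$ and $j\ge d$. Forms $F_0,\dots,F_s$ of degree $d$ satisfy $\K_d$ if each Koszul syzygy $F_i\mathbf e_j-F_j\mathbf e_i$ is an $S$-linear combination of linear syzygies.
\end{definition}

\begin{remark}\label{rem:NK}
For $d$-forms, $\N_{d,2}$ implies $\K_d$. Indeed, under $\N_{d,2}$ all syzygies are generated by linear and constant ones. The entries of a Koszul syzygy have positive degree, and the product of a constant syzygy $c$ with a form of positive degree is a combination of the linear syzygies $x_lc$.
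\end{remark}

\section{Set-theoretic equations}\label{sec:eq}

Let $X$ be the scheme defined by $d$-forms $F_0,\dots,F_s$. As in the introduction, $F$ is the column of the $F_j$, the rows of $A=(L_{ij})$ generate the linear syzygies, and $J$ is the Jacobian matrix of $F$. By the definitions of $A$ and $M$, we have
\begin{equation}\label{eq:basic}
A(p)F(p)=0\qquad\text{and}\qquad M(p)v=A(v)F(p)
\end{equation}
for all $p,v\in V$. We first restate the definition of $\Sigma_{k,d}(X)$ in terms of $F$ (compare \cite[\S1]{Ver} and \cite[\S2.2]{HK}).

\begin{lemma}\label{lem:plane}
For $k\ge1$, a $k$-plane $\PP(W)$ belongs to $\Sigma_{k,d}(X)$ if and only if $F(W)$ spans a vector space of dimension at most one.
\end{lemma}

\begin{proof}
The hypersurface of a nonzero form $f$ on $W$ is a subscheme of $X$ if and only if $f$ divides every $F_j|_W$. The $F_j$ have degree $d$, so such an $f$ of degree $\ge d$ exists if and only if $F|_W$ is a $d$-form times a constant vector, possibly zero.
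\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Suppose that $\ker A(p)=\CC F(p)$. For $v\in V$, the following are equivalent:
\begin{enumerate}
\item $M(p)v=0$;
\item $F(p+tv)\in\CC F(p)$ for all $t\in\CC$;
\item $J(p)v\in\CC F(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(p+tv)=\sum_{i\ge0}c_it^i$. Then $c_0=F(p)$, $c_1=J(p)v$, and $M(p)v=A(v)c_0$. Comparing coefficients in $(A(p)+tA(v))F(p+tv)=0$ gives
\[
A(p)c_{i+1}=-A(v)c_i\qquad(i\ge0).
\]
Assume (1). If $c_i\in\CC c_0$, then the right side vanishes, so $c_{i+1}\in\ker A(p)=\CC c_0$. By induction, (2) holds. Clearly (2) implies (3). Finally, (3) gives $A(v)c_0=-A(p)c_1=0$, which is (1).
\end{proof}

\begin{thmmain}
If $F_0,\dots,F_s$ satisfy $\N_{d,2}$ or $\K_d$, then for $1\le k\le r$ the zero set of $I_{r+1-k}(M)$ is $S_{k,d}(X)\cup X$. Moreover, $S_{1,d}(X)=\PP^r$ if and only if $I_r(M)=0$.
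\end{thmmain}

\begin{proof}
The matrix $M$ vanishes on $X$, so consider a point $p\notin X$. By Remark~\ref{rem:NK}, the Koszul syzygies are combinations of the rows of $A$. Thus $A(p)u=0$ forces $F_i(p)u_j=F_j(p)u_i$ for all $i,j$. Since $F(p)\ne0$, we get $\ker A(p)=\CC F(p)$. For a $k$-plane $\PP(W)$ through $p$, Lemmas~\ref{lem:plane} and~\ref{lem:key} now give
\begin{equation}\label{eq:chain}
\PP(W)\in\Sigma_{k,d}(X)\iff F(W)\subseteq\CC F(p)\iff W\subseteq\ker M(p).
\end{equation}
By \eqref{eq:basic}, $p$ lies in $\ker M(p)$. Hence a $k$-plane through $p$ with these properties exists if and only if $\dim\ker M(p)\ge k+1$, that is, $\rank M(p)\le r-k$. This proves the first assertion.

In particular, $I_r(M)=0$ if and only if $S_{1,d}(X)\cup X=\PP^r$. The condition in Lemma~\ref{lem:plane} says that the coefficient matrix of the forms $F_j|_W$ has rank at most one, which is a closed condition on $\GG(k,r)$. As $\GG(k,r)$ is complete, $S_{k,d}(X)$ is closed. So $S_{1,d}(X)\cup X=\PP^r$ forces $S_{1,d}(X)=\PP^r$ or $X=\PP^r$, and in the latter case every line is $d$-secant.
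\end{proof}

\begin{remark}
As noted in \cite{HK}, the theorem applies whenever the saturated ideal $I_X$ satisfies $\N_{d,2}$, even if it has generators of degree $<d$. To see this, put $I'=(I_X)_{\ge d}$, which also defines $X$, and consider the exact sequence
\[
\Tor_{i+1}(I_X/I',\CC)\to\Tor_i(I',\CC)\to\Tor_i(I_X,\CC)\qquad(i=0,1).
\]
The right term vanishes in degrees $>d+i$ by assumption. So does the left term, by the Koszul complex, because $I_X/I'$ lives in degrees $<d$. Hence $I'$ is generated by $d$-forms satisfying $\N_{d,2}$.
\end{remark}

\section{The dimension bound}\label{sec:dim}

We need one fact about determinants.

\begin{lemma}\label{lem:minor}
Let $0\le n<e\le r$, let $N$ be an $(r+1)\times(e+1)$ matrix over a commutative ring, and let $f$ be an element of the ring. Suppose there are an invertible matrix $Q$ and a row vector $u$ such that each of the first $r-n$ rows of $QN$ is congruent modulo $f$ to a multiple of $u$. Then $f^{e-n-1}$ divides every maximal minor of $N$.
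\end{lemma}

\begin{proof}
A maximal minor of $QN$ involves at least $(e+1)-(n+1)=e-n$ rows of the form $h_iu+fu_i$. Expand it multilinearly in these rows. The terms in which $u$ occurs more than once vanish, and the others are divisible by $f^{e-n-1}$. By the Cauchy--Binet formula, the maximal minors of $N=Q^{-1}(QN)$ are combinations of those of $QN$.
\end{proof}

\begin{thmmain}
If $X\subseteq\PP^r$ is a projective variety of dimension $n$, then for $1\le k\le n+1$ and $d\ge2$ we have
\[
\dim S^*_{k,d}(X)\le n+1+\frac{n+1-k}{d-1}.
\]
\end{thmmain}

\begin{proof}
Put $e=\dim S^*_{k,d}(X)$. We may assume $e\ge n+2$. The assertion is equivalent to
\begin{equation}\label{eq:goal}
d(e-n-1)\le e-k.
\end{equation}
Let $G_1,\dots,G_\nu$ be forms generating $I_X$, and let $R=\CC[y_0,\dots,y_k]$. For $\delta\ge d$, let $P_\delta$ be the set of tuples $(\lambda,f,h_1,\dots,h_\nu)$ with the following properties. The map $\lambda:\CC^{k+1}\to V$ is linear and injective, and the $k$-plane $L$ it parametrizes satisfies $\dim(L\cap X_\sing)\le k-2$. The forms $f\in R_\delta\setminus\{0\}$ and $h_i\in R_{\deg G_i-\delta}$ satisfy
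\begin{equation}\label{eq:factor}
G_i(\lambda(y))=f(y)h_i(y)\qquad(1\le i\le\nu).
\end{equation}
The conditions on $\lambda$ are open, so $P_\delta$ is locally closed in an affine space. The planes that occur are exactly those of $\Sigma^*_{k,d}(X)$, and each occurs for some $\delta\le\max(d,\deg G_1,\dots,\deg G_\nu)$. Stratify these finitely many $P_\delta$ into smooth varieties. For one stratum $B$, the image of
\[
\mu:\CC^{k+1}\times B\to V,\qquad\big(y,(\lambda,f,h)\big)\mapsto\lambda(y)
\]
has dimension $e+1$. By generic smoothness, the differential of $\mu$ has rank $e+1$ at some point $(y^0,b)$. From now on, fix this $b=(\lambda,f,h)$ and its plane $L$.

Put $D_j=\partial/\partial y_j$ for $0\le j\le k$. Since $\lambda$ is injective, we can choose tangent vectors $D_{k+1},\dots,D_e$ to $B$ at $b$ so that $D_0\mu,\dots,D_e\mu$ are linearly independent at $(y^0,b)$. We take all derivatives along $\CC^{k+1}\times\{b\}$, so they are polynomials in $y$. The matrix $N=(D_0\mu,\dots,D_e\mu)$ has $k+1$ constant columns and $e-k$ columns of linear forms. Hence it has a nonzero maximal minor $\Delta\in R$ of degree $e-k$. Differentiating \eqref{eq:factor}, with $D=(D_0,\dots,D_e)$, gives the equality of row vectors
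\begin{equation}\label{eq:diff}
\nabla G_i(\lambda(y))\,N=h_i\,Df+f\,Dh_i.
\end{equation}

Let $g$ be an irreducible factor of $f$. Its zero set in $L$ lies in $X$ and has dimension $k-1$, so it contains a smooth point $\lambda(y^1)$ of $X$. By the Jacobian criterion, $r-n$ of the rows $\nabla G_i(\lambda(y))$ are independent at $y^1$. Append $n+1$ constant rows to them to form a square matrix $Q$ with $\det Q(y^1)\ne0$. Then $g\nmid\det Q$, so $Q$ is invertible over the localization of $R$ at the prime ideal $(g)$. By \eqref{eq:diff} and Lemma~\ref{lem:minor} with $u=Df$, the form $f^{e-n-1}$ divides $\Delta$ in this localization. This holds for every $g$, so $f^{e-n-1}$ divides $\Delta$ in $R$. Comparing degrees gives \eqref{eq:goal}.
\end{proof}

\begin{example}
Let $X=\PP^1\times\PP^2\subseteq\PP^5$ be the Segre threefold of $2\times3$ matrices of rank one. For each line $l\subseteq\PP^2$, the quadric surface $\PP^1\times l$ spans a $3$-plane. These $3$-planes cover $\PP^5$, because the rows of any $2\times3$ matrix lie in a two-dimensional subspace. So Theorem~\ref{thm:B} is an equality for $n=k=3$ and $d=2$, where the bound is $5$ and $n+k=6$.
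\end{example}

\section{Applications}\label{sec:app}

We return to the notation of Section~\ref{sec:eq}, and assume neither $\N_{d,2}$ nor $\K_d$.

\begin{cormain}
Let $1\le k\le r$. If $p\notin X$ and $\rank A(p)=s$, then
\[
p\in S_{k,d}(X)\iff\rank M(p)\le r-k\iff\rank J(p)\le r+1-k.
\]
If at least one such point $p$ exists, then the conditions $S_{k,d}(X)=\PP^r$, $I_{r+1-k}(M)=0$, and $I_{r+2-k}(J)=0$ are equivalent.
\end{cormain}

\begin{proof}
The hypothesis gives $\ker A(p)=\CC F(p)\ne0$. So \eqref{eq:chain} holds, and the first equivalence follows as before. By Lemma~\ref{lem:key} and Euler's relation $J(p)p=d\cdot F(p)$, we have $\ker M(p)=\ker J(p)\oplus\CC p$. Hence $\rank J(p)=\rank M(p)+1$, which gives the second equivalence.

Since $\rank A\le s$ outside $X$, the points $p$ satisfying the hypothesis form an open set. The closed sets $S_{k,d}(X)$, $V(I_{r+1-k}(M))$, and $V(I_{r+2-k}(J))$ agree on this open set, which is dense if it is nonempty.
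\end{proof}

Under $\K_d$, the criterion in terms of $J$ can also be deduced from the description of the fibers in \cite{Ver}. The condition that $A$ have generic rank $s$ is the maximal linear rank condition used in the birationality criteria of \cite{RS,DHS}. The following example shows that it is weaker than $\K_d$, and that the hypothesis at $p$ cannot be omitted.

\begin{example}
Let $X\subseteq\PP^6$ be defined by the seven quadrics $F_j=x_jx_{j+1}$, with indices modulo $7$. Their linear syzygies are spanned by the rows $x_{j+2}\mathbf e_j-x_j\mathbf e_{j+1}$. At $p=[1,\dots,1]$ we have $\rank A(p)=6=s$ and $\det J(p)=2$. Hence $p\notin S_2(X)$ by Corollary~\ref{cor:C}.

At $q=[1,1,0,1,1,0,0]$ we have $F(q)=\mathbf e_0+\mathbf e_3$, while $\mathbf e_0\in\ker A(q)$. So the quadrics do not satisfy $\K_2$. The kernel of $M(q)$ defines the $3$-plane $L=V(x_2,x_5,x_6)$, so $\rank M(q)=3=r-3$. The implication (2)$\Rightarrow$(1) of Lemma~\ref{lem:key} uses only \eqref{eq:basic}, so $L$ is the only $3$-plane through $q$ that could belong to $\Sigma_{3,2}(X)$. But $L\cap X$ is the curve $x_0x_1=x_3x_4=0$. Therefore $q\notin S_{3,2}(X)$.
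\end{example}

\end{document}
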